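\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}

\title[Computability and Values of the Scale]{Computability and Values of the Scale of Compactly Generated Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

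\begin{document}

\begin{abstract}
Melnikov--Nies introduced computable presentations of totally disconnected, locally compact groups and raised the problem of computing Willis' scale function from them. We show that there are computable, compactly generated groups whose scale is not computable in any computable presentation. They can be chosen simple, or closed and vertex-transitive on the $4$-regular tree. This follows from a determination of all sets of integers that occur as the set of scale values of a compactly generated group, and of a computable one. We also show that uniscalarity is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

The scale function $s:G\to\bbN$, introduced by Willis \cite{Wil94}, is a basic invariant of a totally disconnected, locally compact (t.d.l.c.) group $G$. It is defined as a minimum over all compact open subgroups, so it is clear neither how to compute it nor which values it can take.

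Concerning computation, explicit formulas are known for many classes of groups. Examples are Gl\"ockner's \cite{Glo98} for $p$-adic Lie groups, Elder--Willis' \cite{EW18} for completions of Baumslag--Solitar groups, and Chijoff--Ferov--Tornier's \cite{CFT26} for $(P)$-closed groups acting on trees. Melnikov--Nies \cite{MN22} made the general problem precise by defining computable presentations of t.d.l.c.\ groups. Together with Willis, they found a computable presentation of a group in which the scale is not computable. This leads to two further questions, to which we know of no earlier answer. Is the scale computable when the group is compactly generated, or even compactly generated and simple? And can it always be made computable by choosing a better presentation? We answer both in the negative.

\begin{reptheorem}{thm:noncomputable}
Each of the following classes contains a computable group whose scale is not computable in any computable presentation.
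\begin{enumerate}[(i)]
\item Closed vertex-transitive subgroups of $\Aut(T_4)$.
\item Compactly generated, abstractly simple t.d.l.c.\ groups.
\end{enumerate}
\end{reptheorem}

Here $T_d$ is the $d$-regular tree. The obstruction is the set $s(G)$ of scale values, which does not depend on a presentation. This set contains $1$ and is closed under powers. Willis \cite{Wil01b} proved that it involves only finitely many primes when $G$ is compactly generated. Call a subset of $\bbN$ with these three properties \emph{admissible}. We show that there is no other restriction.

\begin{reptheorem}{thm:values}
For $S\subseteq\bbN$ the following are equivalent.
\begin{enumerate}[(i)]
\item The set $S$ is admissible.
\item $S=s(G)$ for a compactly generated t.d.l.c.\ group $G$.
\item $S=s(G)$ for a non-discrete, closed, vertex-transitive $G\le\Aut(T_d)$ and some $d$.
\end{enumerate}
The group in (ii) or (iii) can be chosen computable if and only if $S$ is also a $\Sigma^0_2$-set.
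\end{reptheorem}

For instance, there is a compactly generated group whose scale values are exactly the powers of $4$ and the powers of $8$. Theorem~\ref{thm:simple} realises every admissible set in a compactly generated simple group, up to the multiples of one auxiliary prime. Corollary~\ref{cor:uniscalar} shows that uniscalarity is undecidable for vertex-transitive subgroups of $\Aut(T_4)$.

The closest earlier construction is that of compactly generated uniscalar groups without a compact open normal subgroup, due to Kepert--Willis \cite{KW01} and Bhattacharjee--Macpherson \cite{BM03}. We use two of their ideas: forming a semidirect product over a commensurated set, and building an action from finite pieces so that cyclic orbits close up. The new point is to keep a prescribed family of orbits infinite, in a way that can be revoked at any later stage, while closing all others. This is done in Section~\ref{sec:actions}. Section~\ref{sec:trees} converts the surviving orbits into scale values of translations of a tree. Section~\ref{sec:simple} passes to simple groups, using Smith's box product \cite{Smi17} and the method of \cite{CFT26} for computing the scale along an axis.

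\section{Preliminaries}

\subsection{Willis Theory}

Let $G$ be a t.d.l.c.\ group. Following \cite{Wil01a}, the \textbf{scale} of $g\in G$ is
\[
s(g):=\min\{[gUg^{-1}:gUg^{-1}\cap U]\mid U\le G\text{ compact open}\}.
\]
The group is \textbf{uniscalar} if $s(G)=\{1\}$. The scale is locally constant and satisfies $s(g^n)=s(g)^n$ for $n\in\bbN=\{1,2,\ldots\}$, see \cite{Wil94}.

\begin{definition}
A set $S\subseteq\bbN$ is \textbf{admissible} if $1\in S$, if $k^n\in S$ for all $k\in S$ and $n\in\bbN$, and if only finitely many primes divide an element of $S$.
\end{definition}

By the main result of \cite{Wil01b}, the set $s(G)$ is admissible whenever $G$ is compactly generated. We compute scales with M\"oller's formula.

\begin{theorem}[{\cite[Theorem 7.7]{Mol02}}]\label{thm:moeller}
Let a t.d.l.c.\ group $G$ act on a set, and let $x$ be a point with compact open stabiliser. Then $s(g)=\lim_{n\to\infty}|G_x\cdot g^{-n}x|^{1/n}$ for all $g\in G$.
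\end{theorem}

\subsection{Computable Groups}

We refer to \cite{Soa87} for computability theory and abbreviate ``computably enumerable'' to c.e. A set $S\subseteq\bbN$ is a \textbf{$\Sigma^0_2$-set} if there is a decidable relation $R$ with $S=\{k\mid\exists i\ \forall r:\ R(k,i,r)\}$.

\begin{definition}\label{def:computable}
Let $\Omega$ be a decidable set of natural numbers or finite strings. A closed subgroup $G\le\Sym(\Omega)$ is a \textbf{computable permutation group} if
\begin{enumerate}[(i)]
\item it is decidable whether two finite tuples from $\Omega$ lie in the same $G$-orbit, and
\item the sets $G_x\cdot y$ are finite, and their sizes are computable from $x,y\in\Omega$.
\end{enumerate}
A t.d.l.c.\ group is \textbf{computable} if it is isomorphic to such a group, equipped with the permutation topology.
\end{definition}

Point stabilisers in such a group are compact and open. Definition~\ref{def:computable} is a special case of a computable presentation in the sense of \cite{MN22}, in which group elements are coded by the infinite paths of a computable tree without leaves. The scale is \textbf{computable} in a presentation if some algorithm with oracle access to the code of $g$ always returns $s(g)$. The only property of general computable presentations that we need is that they contain a uniformly computable dense sequence of elements: take the leftmost path through each node of the tree.

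\begin{lemma}\label{lem:complexity}
Let $G$ be a t.d.l.c.\ group.
\begin{enumerate}[(i)]
\item If the scale is computable in some computable presentation, then $s(G)$ is c.e.
\item If $G$ is computable, then $s(G)$ is a $\Sigma^0_2$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(g_i)_i$ be a uniformly computable dense sequence. As $s$ is locally constant, $s(G)=\{s(g_i)\mid i\in\bbN\}$. This proves (i).

For (ii), fix $x\in\Omega$ and put $\alpha_n(g):=|G_x\cdot g^{-n}x|$. The inequality $|G_x\cdot z|\le|G_x\cdot y|\,|G_y\cdot z|$ shows that $\alpha_{n+m}(g)\le\alpha_n(g)\alpha_m(g)$. Hence $s(g)=\inf_n\alpha_n(g)^{1/n}$. Since $s(g)$ is an integer, we have $s(g)\le k$ if and only if $\alpha_n(g)<(k+1)^n$ for some $n$. Thus
\[
k\in s(G)\iff\exists i,n\ \forall r:\ \alpha_n(g_i)<(k+1)^n\ \text{ and }\ \alpha_r(g_i)\ge k^r.\qedhere
\]
\end{proof}

\section{Actions with Prescribed Infinite Orbits}\label{sec:actions}

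Throughout, $\pi$ is a finite non-empty set of primes and
\[
F:=\langle a,b,t\mid a^2=b^2=t^2=1\rangle.
\]
In this section we construct an action of $F$ in which the infinite orbits of every element are prescribed. Here $F$ acts on the right.

A word in the letters $a,b,t$ is \textbf{reduced} if consecutive letters differ. Its inverse is the same word read backwards. We call a word \textbf{primitive} if it is reduced, its first and last letters differ, and it is not a proper power of a word. Every element of infinite order in $F$ is conjugate to a positive power of a primitive word. Two primitive words are conjugate if and only if they are cyclic rotations of each other.

\begin{definition}
A \textbf{partial action} is a finite set $P=\bigsqcup_{p\in\pi}P_p$ with base points $o_p\in P_p$ and, for each letter $c$, a partially defined map $y\mapsto yc$ preserving each $P_p$, such that
\begin{enumerate}[(i)]
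\item $yc=z$ implies $zc=y$,
\item $o_pt=o_p$ for all $p\in\pi$, and
\item each $P_p$ is connected and contains a point at which some letter is undefined.
\end{enumerate}
An \textbf{extension} of $P$ is a partial action $Q$ with the same base points such that $Q_p\supseteq P_p$ for all $p$ and the maps of $Q$ extend those of $P$.
\end{definition}

We view $P$ as a graph whose edges and loops are labelled by letters. Its \textbf{completion} $\widehat P$ is the $F$-set obtained by attaching a tree wherever a letter is undefined. Formally, whenever $yc$ is undefined we add a new point $yu$ for each reduced word $u$ that begins with $c$. A walk in $\widehat P$ that reads a reduced word and leaves $P$ never returns to $P$. If an $F$-set $Y$ contains $P$ and its action extends the maps of $P$, then the inclusion extends to an equivariant map $\widehat P\to Y$.

\begin{definition}
A \textbf{line} in an $F$-set is a pair $(y,w)$ of a point $y$ and a primitive word $w=c_0\cdots c_{l-1}$. Its \textbf{trajectory} is the sequence $(y_i,c_i)_{i\in\bbZ}$ determined by $c_{i+l}=c_i$, $y_0=y$ and $y_{i+1}=y_ic_i$. Two lines are \textbf{equivalent} if their trajectories agree up to a shift of the index and, possibly, the reversal $(y_i,c_i)_i\mapsto(y_{-i},c_{-i-1})_i$.

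A \textbf{crossing} is an index $i$ such that $y_i$ is a base point and $c_i=t$. A line is \textbf{special} if $0$ is its only crossing. A line in $\widehat P$ is \textbf{closed in $P$} if its trajectory is periodic and contained in $P$.
\end{definition}

If $(y,w)$ is special then $y\langle w\rangle$ is infinite, because a periodic trajectory cannot have exactly one crossing. The first lemma creates special lines.

\begin{lemma}\label{lem:open}
Let $P$ be a partial action and let $p_1,\ldots,p_k\in\pi$, where $k\ge1$ and repetitions are allowed. There are arbitrarily long primitive words $w$, not conjugate to $w^{-1}$, with cyclic rotations $w^{(1)},\ldots,w^{(k)}$ such that the lines $(o_{p_j},w^{(j)})$ in $\widehat P$ are special. The rotations are pairwise distinct.
\end{lemma}

\begin{proof}
Let $u_j$ be a shortest word with $o_{p_j}u_j\notin P$. The corresponding walk visits no point twice and hence uses no loop. In particular, $u_j$ is reduced and does not begin with $t$. For $j\ge2$ let $z_j$ be a letter other than the last letter of $u_j$. Put $z_1:=x(abt)^m\,aba\,x$, where $x=b$ if $u_1$ ends in $a$, and $x$ is empty otherwise. The word
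\[
w:=(tu_1z_1u_1^{-1})(tu_2z_2u_2^{-1})\cdots(tu_kz_ku_k^{-1})
\]
is cyclically reduced and has length $3m+r$, with $r$ independent of $m$. Take $m>r+1$.

The cyclic word $w$ contains $ab$ at least $m$ times and $ba$ at most $r+1$ times. So $w$ is not conjugate to $w^{-1}$. If $w$ were a proper power of a word $v$, then $|v|+2\le3m$, and every three-letter subword of $w$ would occur in $(abt)^m$. This fails for $aba$. Hence $w$ is primitive, and its rotations are pairwise distinct.

Let $w^{(j)}$ be the rotation that starts with the $j$-th bracket. Forwards, the trajectory of $(o_{p_j},w^{(j)})$ uses the loop at $o_{p_j}$ and then reads $u_j$. Backwards, it reads $u_j$ immediately. In both directions it leaves $P$ without using another loop, and it does not return.
\end{proof}

The second lemma closes a line without disturbing given special lines.

\begin{lemma}\label{lem:close}
Let $P$ be a partial action and $\mathcal R$ be a finite set of special lines in $\widehat P$. Let $(y,w)$ be a line with $y\in P$ that is equivalent to no member of $\mathcal R$. Then there is an extension $Q$ of $P$ such that $(y,w)$ is closed in $Q$ and every member of $\mathcal R$ is special in $\widehat Q$.
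\end{lemma}

\begin{proof}
Let $(y_i,c_i)_i$ be the trajectory of $(y,w)$ and $l:=|w|$. If its forward or backward half stays in $P$, then some pair $(y_i,\,i\bmod l)$ repeats, so the line is closed in $P$ and we take $Q:=P$. Otherwise, the two halves leave $P$ along rays in the attached trees. Let $\xi^+$ and $\xi^-$ be the ends of these rays. Likewise, each member of $\mathcal R$ consists of a finite walk in $P$ and two rays.

Suppose that two such trajectories have a common end. After a shift and possibly a reversal, they agree on a half-line. Their letter sequences are periodic and therefore agree everywhere, and then so do their points. Thus the lines are equivalent. It follows that neither $\xi^+$ nor $\xi^-$ is an end of a member of $\mathcal R$.

For $z\in\widehat P\setminus P$, let the \emph{branch} at $z$ consist of $z$ and all points that $z$ separates from $P$. If $|i|$ is large, then the branch at $y_i$ meets no trajectory from $\mathcal R$. In both cases below, the complement in $\widehat P$ of one or two such branches embeds into $\widehat Q$ as a labelled graph. So the members of $\mathcal R$ remain special.

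First, suppose $\xi^+\neq\xi^-$. For large $m$, restrict the action to the finite set $P\cup\{y_i\mid |i|\le ml\}$. The points $y_{ml}$ and $y_{-ml}$ are distinct leaves outside $P$. Only $c_{l-1}$ is defined at the former, and only $c_0$ at the latter. Since $c_0\ne c_{l-1}$, we may identify the two points. The third letter is undefined at the resulting point, so we obtain a partial action $Q$. In it, $(y,w)$ is closed.

Now suppose $\xi^+=\xi^-$. Then there is $N\in\bbZ$ such that $y_i=y_{N-i}$ and $c_i=c_{N-1-i}$ for all large $i$, and hence for all $i$ as above. Since consecutive letters differ, $N$ is odd, say $N=2h+1$. So the letter sequence is symmetric about $h$. By periodicity it is also symmetric about $h':=h+ml$. For large $m$, restrict the action to $P\cup\{y_i\mid N-h'\le i\le h'\}$. The point $y_{h'}$ is a leaf outside $P$, at which only $c_{h'-1}$ is defined. Set $y_{h'}c_{h'}:=y_{h'}$. One letter remains undefined there, so we obtain a partial action $Q$. The new trajectory of $(y,w)$ is symmetric about both of the loops with indices $h$ and $h'$. It therefore has period $2ml$ and lies in $Q$.
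\end{proof}

Both lemmas are effective. The word in Lemma~\ref{lem:open} is explicit. By following a trajectory until it repeats or leaves $P$, one decides whether a line is closed, special, or equivalent to a given special line. The extension in Lemma~\ref{lem:close} can thus be found by exhaustive search.

\begin{definition}
A \textbf{datum} $\mathcal D=(\pi,(n_j)_{j\in\bbN},C)$ consists of a finite non-empty set $\pi$ of primes, integers $n_j>1$ whose prime factors lie in $\pi$, and a set $C\subseteq\bbN$. It is \textbf{effective} if $j\mapsto n_j$ is computable and $C$ is c.e. We put
\[
S(\mathcal D):=\{1\}\cup\{n_j^m\mid j\notin C,\ m\in\bbN\}.
\]
\end{definition}

\begin{proposition}\label{prop:action}
Let $\mathcal D$ be a datum. There are transitive $F$-sets $Y_p$ ($p\in\pi$) with base points $o_p=o_pt$, and primitive words $w_j$ ($j\in\bbN$), such that the following hold in $Y:=\bigsqcup_pY_p$.
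\begin{enumerate}[(i)]
\item Let $j\notin C$ and write $n_j=\prod_pp^{e_p}$. Then $\langle w_j\rangle$ has exactly $e_p$ infinite orbits in $Y_p$. If $y$ lies in one of them, then $(y,w_j)$ has exactly one crossing.
\item If a primitive word is conjugate to no $w_j^{\pm1}$ with $j\notin C$, then all its orbits are finite.
\end{enumerate}
Each $Y_p$ is infinite. If $\mathcal D$ is effective, then the action is computable, uniformly in $\mathcal D$.
\end{proposition}

\begin{proof}
Write $C$ as an increasing union of finite sets $C_r$, computably so if $\mathcal D$ is effective. We build a chain of partial actions, together with a finite set of \emph{protected} special lines in the completion of the current one. Each protected line carries an index $j$. We start with the base points, their $t$-loops, and no protected lines. Stage $r\in\bbN$ has four steps.
\begin{enumerate}[(1)]
\item Apply Lemma~\ref{lem:open} to the prime factors of $n_r$, listed with multiplicity. Choose the resulting word $w_r$ longer than all earlier $w_j$. Protect the resulting lines and give them the index $r$.
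\item Withdraw protection from all lines whose index lies in $C_r$.
\item List the pairs $(y,w)$ where $y$ is a point present at the start of this step and $w$ is primitive of length at most $r$. For each in turn, if it is not equivalent to a protected line, close it by Lemma~\ref{lem:close}, keeping the protected lines special.
\item Add all neighbours of the current partial action in its completion. This does not change the completion.
\end{enumerate}
Let $Y$ be the union. By (4), it is an $F$-set and each $Y_p$ is infinite and transitive. No value is ever changed once it is defined, so the action is computable when $\mathcal D$ is effective.

The lines with index $j\notin C$ are protected from stage $j$ onwards. Every finite part of a trajectory in $Y$ is present at a finite stage, so these lines are special in $Y$. They are pairwise inequivalent. Indeed, an equivalence between two of them must match their unique crossings. It would therefore identify two distinct rotations of $w_j$, or a rotation of $w_j$ with one of $w_j^{-1}$.

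Conversely, let $(y,w)$ be a line in $Y$ such that $y\langle w\rangle$ is infinite. It is never closed, so at every sufficiently late stage it is equivalent to a protected line. The index $j$ of that line is determined by $|w|=|w_j|$. Hence $j\notin C$, by (2). The equivalence persists in $Y$, because each completion maps equivariantly to $Y$. This proves (ii).

Finally, $w_j$ is primitive and not conjugate to its inverse. So $y\langle w_j\rangle\mapsto(y,w_j)$ induces a bijection from the $\langle w_j\rangle$-orbits to the equivalence classes of lines whose word is conjugate to $w_j^{\pm1}$. Under it, the infinite orbits correspond to the lines with index $j$. This proves (i).
\end{proof}

\section{Scale Values of Groups Acting on Trees}\label{sec:trees}

Fix a datum $\mathcal D$ and let $Y$ be as in Proposition~\ref{prop:action}. We now construct a group acting on a regular tree whose set of scale values is $S(\mathcal D)$.

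For $g\in F$, let $e_p(g)$ be the number of infinite $\langle g\rangle$-orbits in $Y_p$, and put
\[
\omega(g):=\prod\nolimits_{p\in\pi}p^{e_p(g)}.
\]
The function $\omega$ is invariant under conjugation and inversion, and $\omega(g^m)=\omega(g)^m$ for $m\in\bbN$. By Proposition~\ref{prop:action}, it is finite and
\begin{equation}\label{eq:omega}
\omega(F)=S(\mathcal D).
\end{equation}

Let $F$ act on $X:=Y\times\{0,1\}$ by $(y,\varepsilon)c:=(yc,\varepsilon)$, with the exception that $(o_p,\varepsilon)t:=(o_p,1-\varepsilon)$. The orbits are the sets $X_p:=Y_p\times\{0,1\}$. We write $p(x):=p$ for $x\in X_p$. The set $Z:=Y\times\{0\}$ is preserved by $a$ and $b$, and $Z\setminus Zt=\{(o_p,0)\mid p\in\pi\}$. In particular, $Z\triangle Zf$ is finite for all $f\in F$.

Call an infinite orbit $x\langle g\rangle$ \textbf{outgoing} if $xg^i\in Z$ for $i\ll0$ and $xg^i\notin Z$ for $i\gg0$. Call it \textbf{incoming} if it is outgoing for $g^{-1}$.

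\begin{lemma}\label{lem:flow}
Every $g\in F$ has exactly $e_p(g)$ outgoing and $e_p(g)$ incoming orbits in $X_p$, and no other infinite orbits there.
\end{lemma}

\begin{proof}
A finite orbit in $Y$ lifts to finite orbits, and an infinite one lifts to two infinite orbits. Along a lifted trajectory, the second coordinate changes exactly at the crossings. So the claim holds for primitive words by Proposition~\ref{prop:action}. It passes to powers, and it passes to conjugates because each $Z\triangle Zf$ is finite.
\end{proof}

From now on we use the left action $fx:=xf^{-1}$. For $A\subseteq X$ put $V_A:=\prod_{x\in A}\bbZ/p(x)\bbZ\le V_X$. Let $V\le V_X$ consist of the elements whose support has only finitely many points outside $Z$. Topologise $V$ so that $U:=V_Z$, with its product topology, is a compact open subgroup. Then $F$ acts on $V$ by topological automorphisms, and
\[
H:=V\rtimes F
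\]
is a t.d.l.c.\ group. Since $F$ is transitive on each $X_p$, the subgroups $U$ and $F$ generate $H$, and $\bigcap_{f\in F}fUf^{-1}=1$.

Let $\Gamma$ be the simple graph with vertex set $H/U$ in which $hU$ is adjacent to $hucU$ for all $u\in U$ and $c\in\{a,b,t\}$. It is connected, and $H$ acts on it faithfully and vertex-transitively. Every vertex has the form $vfU$ with $v\in V$ and a unique $f\in F$, which we call its \textbf{label}. As $V$ is abelian, the stabiliser of this vertex is $V_{fZ}$. The valency of $\Gamma$ is
\[
d:=1+1+[U:U\cap tUt]=2+\prod\nolimits_{p\in\pi}p.
\]
Let $T\cong T_d$ be the universal cover of $\Gamma$. Its vertices are the non-backtracking walks in $\Gamma$ that start at the vertex $U$, and we denote the trivial walk by $v_0$. Vertices of $T$ inherit labels from $\Gamma$.

\begin{definition}
The group $G(\mathcal D)\le\Aut(T)$ consists of all lifts of elements of $H$.
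\end{definition}

Write $G:=G(\mathcal D)$. This group is vertex-transitive. Lifting is a continuous isomorphism $U\to G_{v_0}$, so $G_{v_0}$ is infinite and compact. Hence $G$ is non-discrete, closed and compactly generated. Let $\rho:G\to H\to F$ be the natural surjection. If a vertex $v$ has label $f$, then $\gamma v$ has label $\rho(\gamma)f$.

\begin{proposition}\label{prop:scale}
We have $s(\gamma)=\omega(\rho(\gamma))$ for all $\gamma\in G$. In particular, $s(G)=S(\mathcal D)$.
\end{proposition}

\begin{proof}
Put $g:=\rho(\gamma)$. If $\gamma$ fixes a vertex or inverts an edge, then it lies in a compact open subgroup and $g^2=1$. In this case both sides equal $1$.

So let $\gamma$ be a translation of length $l$. After conjugating, we may assume that its axis is $(v_i)_{i\in\bbZ}$, with $v_0$ as above and $\gamma v_i=v_{i+l}$. Let $f_i$ be the label of $v_i$. Then $f_0=1$ and $f_{i+l}=gf_i$. The set $Z':=\bigcap_{i=0}^{l}f_iZ$ is a cofinite subset of $Z$.

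The lift in $G_{v_0}$ of an element $u\in U$ fixes $v_{nl}$ if and only if $u$ fixes the images in $\Gamma$ of all of $v_0,\ldots,v_{nl}$. This means that $u$ is supported on $\bigcap_{i=0}^{nl}f_iZ=\bigcap_{k=0}^{n-1}g^kZ'$. Therefore
\[
|G_{v_0}\cdot\gamma^nv_0|=\prod_{x\in D_n}p(x),\quad\text{where}\quad D_n:=\{x\in Z\mid xg^k\notin Z'\text{ for some }0\le k<n\}.
\]
A $\langle g\rangle$-orbit that meets some $D_n$ contains a point of the finite set $(Z\setminus Z')\cup(Z\triangle Zg)$. So only finitely many orbits contribute. An outgoing orbit contains $n+O(1)$ points of $D_n$. A finite or incoming orbit contains $O(1)$ such points. By Lemma~\ref{lem:flow},
\[
|D_n\cap X_p|=n\,e_p(g)+O(1).
\]
Theorem~\ref{thm:moeller} now gives $s(\gamma^{-1})=\omega(g)=\omega(g^{-1})$. Replacing $\gamma$ by its inverse proves the formula, and the last assertion follows from \eqref{eq:omega}.
\end{proof}

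The orbits of $G$ on tuples depend on finite parts of the action only, and this makes them decidable.

\begin{proposition}\label{prop:computable}
If $\mathcal D$ is effective, then $G(\mathcal D)$ is a computable permutation group on $VT$, uniformly in $\mathcal D$.
\end{proposition}

\begin{proof}
The action of $F$ on $X$ is computable and $Z$ is decidable. Code the vertex $vfU$ of $\Gamma$ by $f$ and the restriction of $v$ to $X\setminus fZ$, which has finite support. Its neighbours are $vfaU$, $vfbU$, and the vertices $vfutU$ with $u$ supported on $\{(o_p,0)\mid p\in\pi\}$. So the finite sets of neighbours in $\Gamma$, and hence in $T$, are computable.

Consider two tuples of vertices of $T$. If they lie in the same $G$-orbit, then the map between them extends to an isomorphism $\theta$ of the finite subtrees that they span. We can decide whether $\theta$ exists, and compute it if so. Let $x_1,\ldots,x_k$ be the images in $\Gamma$ of the vertices of its domain, and $x_1',\ldots,x_k'$ be the images in $\Gamma$ of the corresponding vertices of its range. By unique lifting of paths, $\theta$ extends to an element of $G$ if and only if some $vf\in H$ maps every $x_i$ to $x_i'$.

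Write $x_i=u_if_iU$ and $x_i'=u_i'f_i'U$, with $u_i,u_i'\in V$ finitely supported. The condition on $vf$ is that, for all $i$,
\[
ff_i=f_i'\qquad\text{and}\qquad v=u_i'-fu_if^{-1}\ \text{ on }X\setminus f_i'Z.
\]
The first equations determine $f$, if they can be solved. The second ones can be solved if and only if the finitely supported functions on the right agree wherever two of the sets $X\setminus f_i'Z$ overlap. This is a finite check. So condition (i) of Definition~\ref{def:computable} holds. Condition (ii) follows, because $G_x\cdot y$ lies in a computable finite sphere around $x$.
\end{proof}

\begin{theorem}\label{thm:values}
For $S\subseteq\bbN$ the following are equivalent.
\begin{enumerate}[(i)]
\item The set $S$ is admissible.
\item $S=s(G)$ for a compactly generated t.d.l.c.\ group $G$.
\item $S=s(G)$ for a non-discrete, closed, vertex-transitive $G\le\Aut(T_d)$ and some $d$.
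\end{enumerate}
The group in (ii) or (iii) can be chosen computable if and only if $S$ is also a $\Sigma^0_2$-set.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by \cite{Wil01b}. The $\Sigma^0_2$-condition is necessary by Lemma~\ref{lem:complexity}(ii). By Propositions~\ref{prop:scale} and~\ref{prop:computable}, it remains to write each admissible set $S$ as $S(\mathcal D)$, with $\mathcal D$ effective when $S$ is a $\Sigma^0_2$-set.

If $S=\{1\}$, take $\pi=\{2\}$, $n_j=2$ and $C=\bbN$. Otherwise, let $\pi$ be the set of primes that divide an element of $S$. In general, let $(n_j)_j$ enumerate $S\setminus\{1\}$ and put $C:=\varnothing$. If $S=\{k\mid\exists i\ \forall r:R(k,i,r)\}$ with $R$ decidable, let $(n_j,i_j)_j$ instead be a computable enumeration of all pairs $(k,i)$ such that $k>1$ has its prime factors in $\pi$. The set
\[
C:=\{j\mid\exists r:\ R(n_j,i_j,r)\text{ fails}\}
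\]
is c.e., and $\{n_j\mid j\notin C\}=S\setminus\{1\}$. In either case $S(\mathcal D)=S$, since $S$ is closed under powers.
\end{proof}

\begin{corollary}\label{cor:uniscalar}
There is a uniformly computable sequence $(G_e)_e$ of non-discrete, closed, vertex-transitive subgroups of $\Aut(T_4)$ such that $\{e\mid G_e\text{ is uniscalar}\}$ is $\Pi^0_2$-complete. In particular, neither this set nor its complement is c.e.
\end{corollary}

\begin{proof}
Let $(W_e)_e$ be the standard enumeration of the c.e.\ sets. Let $G_e$ be the group of the datum with $\pi=\{2\}$, $n_j=2$ for all $j$, and $C=W_e$. Then $d=4$, and $G_e$ is uniscalar if and only if $W_e=\bbN$. The set of such $e$ is $\Pi^0_2$-complete \cite[Chapter~IV]{Soa87}.
\end{proof}

The valency in Corollary~\ref{cor:uniscalar} is the least possible: by \'Arnad\'ottir--Lederle--M\"oller \cite{ALM23}, a non-discrete, closed, vertex-transitive subgroup of $\Aut(T_3)$ is never uniscalar.

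\section{Simple Groups and Non-computability}\label{sec:simple}

We recall Smith's box product of non-trivial closed groups $M_1\le\Sym(\Omega_1)$ and $M_2\le\Sym(\Omega_2)$. Let $\mathcal T$ be the tree with bipartition $B_1\sqcup B_2$ in which the vertices in $B_i$ have valency $|\Omega_i|$. Choose a map $\kappa$ on its vertices that restricts, for each $v\in B_i$, to a bijection from the neighbours of $v$ to $\Omega_i$. For $v\in B_i$ put $M(v):=M_i$. The \textbf{box product} $\mathrm U(M_1,M_2)$ consists of the automorphisms $g$ of $\mathcal T$ that preserve $B_1$ and $B_2$ and for which, at every vertex $v$, the permutation $\kappa(w)\mapsto\kappa(gw)$, with $w$ adjacent to $v$, lies in $M(v)$.

\begin{theorem}[{\cite[Theorem 1]{Smi17}}]\label{thm:smith}
Suppose that $M_1$ and $M_2$ are compactly generated, have compact point stabilisers and finitely many orbits, and are generated by their point stabilisers. Suppose also that $M_2$ is transitive. Then $\mathrm U(M_1,M_2)$ is a closed subgroup of $\Aut(\mathcal T)$ that is locally compact, compactly generated and abstractly simple.
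\end{theorem}

The following extension property is standard, see for example \cite[Section~2.4]{CFT26}.

\begin{lemma}\label{lem:extension}
Let $\theta$ be an isomorphism between subtrees of $\mathcal T$ with at least one edge, and assume that it preserves the two parts. Then $\theta$ extends to an element of $\mathrm U(M_1,M_2)$ if and only if, at each vertex $v$ of its domain, the partial map $\kappa(w)\mapsto\kappa(\theta w)$ extends to an element of $M(v)$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, choose such an element of $M(v)$ at each $v$, and use these elements to extend $\theta$ to all neighbours of its domain. A new vertex $w$ has exactly one neighbour $v$ in the enlarged domain. As $v$ also has a neighbour in the old domain, $\kappa(v)$ and $\kappa(\theta v)$ lie in the same $M(w)$-orbit. So the condition still holds, and we continue by induction.
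\end{proof}

In the next proof, every translation picks up a factor $q$ in its scale. This separates the new scale values from the prescribed ones.

\begin{theorem}\label{thm:simple}
Let $S$ be admissible and $q$ be a prime that divides no element of $S$. There is a non-discrete, compactly generated, abstractly simple t.d.l.c.\ group $L$ with
\[
s(L)\setminus q\bbN=S.
\]
If $S$ is a $\Sigma^0_2$-set, then $L$ can be chosen computable.
\end{theorem}

\begin{proof}
Choose $\mathcal D$ with $S(\mathcal D)=S$, effective if $S$ is a $\Sigma^0_2$-set. Let $M_1$ be the group $G(\mathcal D)$, acting on the set $\Omega_1$ of all vertices and edges of $T$. This action is closed, induces the given topology, and has compact point stabilisers and finitely many orbits. Each letter $c$ inverts the edge $\{U,cU\}$ of $\Gamma$, so every edge of $T$ is inverted by an element of $M_1$. The edge stabilisers therefore generate a vertex-transitive subgroup, and $M_1$ is generated by its point stabilisers. Let $M_2$ be the symmetric group on $q+1$ points, and put $L:=\mathrm U(M_1,M_2)$. By Theorem~\ref{thm:smith}, the group $L$ is compactly generated and simple.

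Let $(v_0,\ldots,v_n)$ be a path without backtracking in $\mathcal T$, with $n\ge1$ and $v_0\in B_2$. Lemma~\ref{lem:extension} determines the orbit of $v_{i+1}$ under the pointwise stabiliser of $v_0,\ldots,v_i$. Multiplying the sizes of these orbits, as in \cite[Proposition~4.3]{CFT26}, gives
\begin{equation}\label{eq:suborbit}
|L_{v_0}\cdot v_n|=(q+1)\prod_{i=1}^{n-1}\bigl|M(v_i)_{\kappa(v_{i-1})}\cdot\kappa(v_{i+1})\bigr|.
\end{equation}
All factors are finite, so $L_{v_0}$ is compact and open. The factor at each $v_i\in B_2$ is $q$.

Let $g\in L$ be a translation. Apply \eqref{eq:suborbit} along its axis. The factors are invariant under $g$, so Theorem~\ref{thm:moeller} shows that $s(g)$ is their product over one period. Hence $q$ divides $s(g)$. Translations exist, since $L$ has finitely many orbits on the edges of the infinite-diameter tree $\mathcal T$. In particular, $L$ is non-discrete.

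Every other element $g\in L$ fixes a vertex $v$. If $v\in B_2$, then $s(g)=1$. If $v\in B_1$, then $g$ induces an element $m\in M_1$ at $v$, and every $m\in M_1$ arises in this way by Lemma~\ref{lem:extension}. Let $w$ be a neighbour of $v$ and $x:=\kappa(w)$. By \eqref{eq:suborbit},
\[
|L_w\cdot g^{-n}w|=(q+1)\,|(M_1)_x\cdot m^{-n}x|,
\]
unless $g^{-n}w=w$, in which case both orbits are singletons. Theorem~\ref{thm:moeller} gives $s(g)=s(m)$. Altogether, $s(L)\setminus q\bbN=s(M_1)=S$.

Finally, suppose that $\mathcal D$ is effective. An edge of $T$ is a pair of vertices, so $M_1$ is a computable permutation group on $\Omega_1$ by Proposition~\ref{prop:computable}. Construct $\mathcal T$ and $\kappa$ computably, coding each vertex by the $\kappa$-values along its path from a root. A vertex in $B_1$ is determined by any two of its neighbours, so the action on $B_2$ identifies $L$ with a closed subgroup of $\Sym(B_2)$. Lemma~\ref{lem:extension} decides whether two tuples lie in the same orbit, provided that they span subtrees with an edge. For two single vertices in $B_2$, fix an edge at the first and test the $q+1$ edges at the second. Formula \eqref{eq:suborbit} computes the sizes of the suborbits. So $L$ is computable.
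\end{proof}

\begin{theorem}\label{thm:noncomputable}
Each of the following classes contains a computable group whose scale is not computable in any computable presentation.
\begin{enumerate}[(i)]
\item Closed vertex-transitive subgroups of $\Aut(T_4)$.
\item Compactly generated, abstractly simple t.d.l.c.\ groups.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be the halting set and $r_j$ be the $j$-th prime. The datum $\mathcal D:=(\{2\},(2^{r_j})_j,C)$ is effective. Since distinct primes do not divide one another,
\[
2^{r_j}\in S(\mathcal D)\iff j\notin C.
\]
So $S(\mathcal D)$ is not c.e. By Propositions~\ref{prop:scale} and~\ref{prop:computable}, it is the set of scale values of the computable group $G(\mathcal D)\le\Aut(T_4)$. In particular, it is an admissible $\Sigma^0_2$-set. Theorem~\ref{thm:simple} with $q=3$ yields a computable, compactly generated, simple group $L$ with $s(L)\setminus3\bbN=S(\mathcal D)$. Hence $s(L)$ is not c.e.\ either. Lemma~\ref{lem:complexity}(i) now applies to both groups.
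\end{proof}

The vertex stabilisers of $G(\mathcal D)$ are infinite products of cyclic groups of bounded order, and our method relies on this freedom. It does not address the following case, which includes the closures of the projections of cocompact lattices in products of two locally finite trees.

\begin{question}
Let $G$ be a computable, compactly generated t.d.l.c.\ group whose compact open subgroups are topologically finitely generated. Is the scale of $G$ computable?
\end{question}

\end{document}
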